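\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\w}{\omega}
\newcommand{\e}{\mathbf e}
\newcommand{\Tau}{\mathcal T}
\newcommand{\Tmax}{\mathcal T_{\max}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\res}{{\restriction}}

\title[Automatic continuity for monoids of order-preserving maps]{Automatic continuity and the Polish topologies of $\End(\N,\leq)$ and $\End(\Z,\leq)$}
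\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20M20, 22A15, 46H40, 54H15}
\keywords{Automatic continuity, order-preserving maps, Polish semigroups, maximal topologies}

\begin{document}

\begin{abstract}
We prove that every homomorphism from $\End(\N,\leq)$ or $\End(\Z,\leq)$, taken with its finest Polish semigroup topology, to a second-countable topological semigroup is continuous. The same holds for the submonoids of unbounded maps with the pointwise topology, where Bardyla and Elliott had treated Borel measurable homomorphisms into regular semigroups. We deduce that each of $\End(\N,\leq)$ and $\End(\Z,\leq)$ has exactly $\aleph_0$ Polish semigroup topologies. For $\End(\N,\leq)$ we list all second-countable $T_1$ semigroup topologies and determine which are Polish. In contrast, no Polish semigroup topology on $\End(\N,<)$ is maximal. Together with two short examples, these results answer the four questions posed by Bardyla and Elliott.
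\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and main results}

Maps are written to the right of their arguments, so $fg$ means $f$ followed by $g$, and $0\in\N$. Throughout, $X$ is $\N$ or $\Z$. We write $E_X=\End(X,\leq)$ for the monoid of order-preserving self-maps of $X$. Its submonoid $M_X=\End^\infty(X,\leq)$ consists of the maps whose image is unbounded above and, if $X=\Z$, also unbounded below. The strictly increasing self-maps of $\N$ form the monoid $\End(\N,<)$. The \emph{pointwise topology} on these monoids is inherited from the product $X^X$ of discrete spaces. A \emph{semigroup topology} is one that makes multiplication jointly continuous; no separation axiom is implied.

We say that a topological semigroup has \emph{automatic continuity} if all homomorphisms from it to second-countable topological semigroups are continuous. Building on results for groups such as those of~\cite{KR,RS}, this property was established for $\N^\N$ and the symmetric inverse monoid $I_\N$ in~\cite{EJMMMP}, and for the endomorphism monoid of the random graph in~\cite{EJMPP}. Pinsker and Schindler~\cite{PS} proved that $\End(\mathbb Q,\leq)$ has only one Polish semigroup topology, and the $\aleph_0$ Polish semigroup topologies of $I_\N$ were classified in~\cite{BEMP}. All of these monoids have a large group of units. We refer to~\cite{MP} for a survey.

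The groups of units of $E_\N$ and $E_\Z$ are trivial and infinite cyclic, respectively. To study them, Bardyla and Elliott~\cite{BE} introduced \emph{property $\mathbb{XX}$}. A topological monoid $S$ has this property with respect to $A\subseteq S$ if $A$ is a dense $G_\delta$ set and any $a\in A$ can be sent to any $s\in S$ by an open map $A\to S$ of the form $x\mapsto b_0xb_1\cdots xb_n$. By~\cite[Theorem~1.2]{BE}, if such an $S$ is Polish, then its \emph{Borel measurable} homomorphisms to \emph{regular} second-countable topological semigroups are continuous.

Applying this to $M_X$, they showed that $E_X$ has a finest Polish semigroup topology, which we denote by $\Tmax$ (it is called $\Tau_0$ in~\cite{BE} when $X=\Z$). It is the coarsest refinement of the pointwise topology for which $\inf\im(f)$ and $\sup\im(f)$, with values in $X\cup\{\pm\infty\}$, are locally constant functions of $f$. On $M_X$ it induces the pointwise topology.

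Measurability cannot be omitted from~\cite[Theorem~1.2]{BE} in general, as the group $(\mathbb R,+)$ shows. Our first theorem omits both measurability and regularity for $M_X$ and extends the conclusion to $E_X$. This answers~\cite[Question~6.4]{BE}.

\begin{theorem}\label{main:ac}
Let $X\in\{\N,\Z\}$.
\begin{enumerate}[\rm(1)]
\item The monoid $\End(X,\leq)$ with the topology $\Tmax$, and the monoid $\End^\infty(X,\leq)$ with the pointwise topology, have automatic continuity (Theorem~\ref{ac}).
\item The monoid $\End^\infty(\N,\leq)$ has exactly one second-countable Hausdorff semigroup topology (Corollary~\ref{unique}).
\end{enumerate}
\end{theorem}

Infinitely many Polish semigroup topologies on $E_X$ were found in~\cite{BE}, but their number was left open.

\begin{theorem}\label{main:count}
Each of $\End(\N,\leq)$ and $\End(\Z,\leq)$ has exactly $\aleph_0$ second-countable $T_1$ semigroup topologies, and exactly $\aleph_0$ Polish ones. There is no infinite strictly increasing sequence of such topologies (Theorem~\ref{count}).
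\end{theorem}

For $X=\N$ we can list the topologies. Extend the chain $\N$ by two larger elements $\w<\infty$. The symbol $\w$ will stand for a limit of unbounded finite numbers, and $\infty$ for the rank of a map with infinite image.

\begin{definition}\label{admissible}
A \emph{triple} is a tuple $(n,m,r)$ with $1\leq n\leq m\leq r\leq\infty$ and $m\leq\w$. The triples $(n,n,n)$ with $n<\w$, and $(\w,\w,\infty)$, are \emph{trivial}. Those with $n<\w$ and $n<r$ are \emph{proper}. The only other triple is $\e=(\w,\w,\w)$. A set $D$ of triples is \emph{admissible} if it contains the trivial triples, every proper $(n,m,r)\in D$ satisfies (D1)--(D4), and (D5) holds.
\begin{enumerate}[label=(D\arabic*)]
\item $D$ contains each triple $(n',m',r')$ such that $n'\leq n$, $m'\leq m$, $r'\leq r$, and $r'=\infty$ if $r=\infty$.
\item $(n,s,s)\in D$ for each integer $s$ with $n\leq s\leq r$ and $s-1\leq m$.
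\item If $r=\infty$, $m\leq s\leq\w$ and $(n,n,s)\in D$, then $(n,m,s)\in D$.
\item If $r=\infty$ and $\e\in D$, then $(n,m,\w)\in D$.
\item If $n<\w$, the sequences $(m_j)$ and $(r_j)$ are non-decreasing, and $(n,m_j,r_j)\in D$ for all $j$, then $(n,\sup m_j,\sup r_j)\in D$.
\end{enumerate}
\end{definition}

To each admissible set $D$ we attach an explicit topology $\Tau_D$ in Definition~\ref{TD}.

\begin{theorem}\label{main:class}
The second-countable $T_1$ semigroup topologies on $\End(\N,\leq)$ are as follows.
\begin{enumerate}[\rm(1)]
\item The map $D\mapsto\Tau_D$ is an inclusion-reversing bijection from the admissible sets onto these topologies (Lemmas~\ref{necessary} and~\ref{sufficient}).
\item The topology $\Tau_D$ is Polish if and only if either $D$ consists of all triples, or both of the following hold (Theorem~\ref{polish}):
\begin{enumerate}[label={\rm(P\arabic*)}]
\item the first coordinates of the proper triples in $D$ are bounded in $\N$;
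\item if $\e\in D$ and $(n,m,\w)\in D$, then $(n,m,\infty)\in D$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The set of all triples gives the pointwise topology, and the set of trivial triples gives $\Tmax$. The infinite family in~\cite{BE} is obtained by adding to the trivial triples all those with $r$ below a fixed integer.

It was proved in~\cite{BE} that no second-countable semigroup topology on $\End(\N,<)$ is maximal, and~\cite[Question~6.3]{BE} asks whether there is a finest Polish one.

\begin{theorem}\label{main:strict}
Every Polish semigroup topology on $\End(\N,<)$ is contained in $2^{\aleph_0}$ other Polish semigroup topologies. In particular, none of them is maximal (Theorem~\ref{nomax}).
\end{theorem}

The other two questions of~\cite{BE} are answered in Section~\ref{sec:questions}. Table~\ref{table} fills in the entries that were left open in~\cite[Figure~1]{BE} for the four monoids studied there.

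\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
 & finest Polish & automatic continuity for a & number of Polish\\
 & semigroup topology & second-countable topology & semigroup topologies\\ \hline
$\End(\N,<)$ & \textbf{no} & no & $2^{\aleph_0}$\\
$\End^\infty(\N,\leq)$ & yes & \textbf{yes} & $1$\\
$\End(\N,\leq)$ & yes & \textbf{yes} & $\boldsymbol{\aleph_0}$\\
$\End(\Z,\leq)$ & yes & \textbf{yes} & $\boldsymbol{\aleph_0}$
\end{tabular}
\medskip
\caption{Bold entries are new; the others are from~\cite{BE}.}\label{table}
\end{table}

Our proofs use the following facts from~\cite[Theorems~1.4, 1.5, 1.7, 1.8 and Proposition~5.2]{BE}.

\begin{proposition}[Bardyla and Elliott]\label{known}
The pointwise topology is contained in every Hausdorff semigroup topology on $\End(\N,<)$ or $M_\N$, and in every $T_1$ semigroup topology on $E_X$. Moreover, $E_X$ has infinitely many Polish semigroup topologies, and $\Tmax$ is one of them.
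\end{proposition}

\section{Tame sequences and factorizations}

This section shows how one pointwise convergent sequence in $E_X$ can be obtained from another by multiplying with convergent sequences in $M_X$. The word ``eventually'' means ``for all sufficiently large indices''. A subset of a chain $A$ is \emph{convex} in $A$ if it contains every point of $A$ lying between two of its points. A non-empty convex subset of $X$ has a unique point nearest to any given $x\in X$.

\begin{lemma}\label{left}
For $g,h\in E_X$ with $\im(g)=\im(h)$, let $(x)u_{g,h}$ be the point of $((x)h)g^{-1}$ nearest to $x$. Then $u_{g,h}\in M_X$, $u_{g,h}g=h$ and $u_{g,g}=1$. The map $(g,h)\mapsto u_{g,h}$ is continuous for the pointwise topology.
\end{lemma}
\begin{proof}
Put $u=u_{g,h}$. The two identities are immediate. If $x\leq x'$, then the fibres of $g$ over $(x)h$ and $(x')h$ are equal, or the first lies below the second. In both cases $(x)u\leq(x')u$. If $\im(h)$ is unbounded above, then so is $\im(u)$, because $ug=h$. Otherwise $g$ and $h$ agree at all large $x$, and $u$ fixes these points. The same applies below when $X=\Z$, so $u\in M_X$. Finally, the value $z=(x)u$ is determined by $(x)h$ and by the values of $g$ within distance $|z-x|$ of $x$.
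\end{proof}

We also need a canonical way to extend an order-preserving map $\theta:R\to X$, where $\varnothing\neq R\subseteq X$. Let $(z)\widehat\theta$ be the point nearest to $z$ in the non-empty convex set
\begin{equation}\label{interval}
\{y\in X: (p)\theta\leq y\text{ for all }p\in R\text{ with }p\leq z,\ \ y\leq(q)\theta\text{ for all }q\in R\text{ with }q\geq z\}.
\end{equation}
Both ends of this set are non-decreasing in $z$, so $\widehat\theta$ is an order-preserving extension of $\theta$. If $R$ is bounded above, then $\widehat\theta$ fixes all large points, and symmetrically below for $X=\Z$. Hence $\widehat\theta\in M_X$ whenever $R$ and $(R)\theta$ are bounded on the same sides. If $\theta$ is the identity of $R$, then $\widehat\theta=1$.

\begin{definition}
A sequence $(g_k)$ in $E_X$ is \emph{tame}, with \emph{data} $(f,A,b^-,b^+)$, if the following hold.
\begin{enumerate}
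\item $g_k\to f$ pointwise, and $\im(g_k)\to A$ in the Cantor space $2^X$.
\item One of the following holds:
\begin{itemize}
\item $\im(g_k)$ is eventually unbounded above, and $b^+=\infty$;
\item $\im(g_k)$ is eventually bounded above, $A$ is not, and $b^+=\w$;
\item $A$ and eventually $\im(g_k)$ are bounded above, and the number of points of $\im(g_k)$ above $\max A$ tends to $b^+\in\N\cup\{\w\}$.
\end{itemize}
\item The mirror image of (2) holds for $b^-$.
\end{enumerate}
\end{definition}

By compactness, every pointwise convergent sequence has a tame subsequence. Subsequences of a tame sequence are tame with the same data. Since $g_k$ eventually agrees with $f$ on any given finite interval, $\im(f)$ is a convex subset of $A$. If $X=\N$, then $\im(f)$ is an initial segment of $A$ and $b^-=0$.

\begin{lemma}\label{transfer}
Let $(g_k)$ and $(h_k)$ be tame, with data $(f,A,b^-,b^+)$ and $(f',A',c^-,c^+)$. Suppose that
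\begin{enumerate}[\rm(i)]
\item $A$ and $A'$ are bounded on the same sides, and there is an order-preserving surjection $\theta:A\to A'$ with $(\im(f))\theta=\im(f')$;
\item for each sign, either $c^\pm=b^\pm$ or $0<c^\pm<b^\pm\leq\w$.
\end{enumerate}
Then there are indices $i_k\to\infty$ and sequences $u_k\to u$, $v_k\to v$, converging pointwise within $M_X$, such that $f'=ufv$ and eventually $h_k=u_kg_{i_k}v_k$. If $f=f'$ and $\theta$ is the identity, then $u=v=1$.
\end{lemma}
\begin{proof}
Choose finite non-empty convex subsets $A_0\subseteq A_1\subseteq\cdots$ of $A$ with union $A$. The sets $(A_k)\theta$ are convex in $A'$, and $\im(h_k)\to A'$. So, if the $A_k$ grow slowly enough, then eventually $(A_k)\theta$ is a convex subset of $\im(h_k)$, and $\im(h_k)$ has points beyond $(A_k)\theta$ on each side on which $A'$ is unbounded.

Fix a large $k$. The number of points of $\im(h_k)$ above $(A_k)\theta$ equals $c^+$ if $c^+\in\N$, is finite and positive if $c^+=\w$, and is infinite if $c^+=\infty$. For large $i$, the set $A_k$ is convex in $\im(g_i)$. The number of points of $\im(g_i)$ above $A_k$ then equals $b^+$ if $b^+\in\N$, is finite and tends to infinity with $i$ if $b^+=\w$, and is infinite if $b^+=\infty$. The same statements hold below. By (ii), we can choose $i_k\geq k$ and extend $\theta\res_{A_k}$ to an order-preserving surjection
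\[\theta_k:\im(g_{i_k})\to\im(h_k)\]
which maps the points above $A_k$ to points above $(A_k)\theta$, and likewise below. We take $i_k$ large enough that $A_k$ is convex in $\im(g_{i_k})$.

Put $v_k=\widehat{\theta_k}$ and $v=\widehat\theta$; these lie in $M_X$. We check that $v_k\to v$. If $p\leq z\leq q$ for some $p,q\in A$, then the sets~\eqref{interval} for $\theta_k$ and for $\theta$ eventually coincide. If $z>\max A$, then eventually both sets have least element $\max A'$. The set for $\theta$ has no greatest element. The greatest element of the set for $\theta_k$, when it exists, is a point of $\im(h_k)$ above $A'$, and such points tend to infinity with $k$. So eventually $(z)v_k=(z)v$. The case $z<\min A$ is symmetric.

Now $g_{i_k}v_k\to fv$ pointwise, $\im(g_{i_k}v_k)=\im(h_k)$ and $\im(fv)=\im(f')$. Lemma~\ref{left} supplies $u_k$ and $u$, and the last assertion is clear from the construction.
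\end{proof}

For $f\in M_X$, the next corollary is closely related to the openness of shifts proved in~\cite[Section~4]{BE}.

\begin{corollary}\label{sandwich}
If $f_k\to f$ in $\Tmax$, then eventually $f_k=u_kfv_k$, where $u_k,v_k\in M_X$ converge pointwise to $1$.
\end{corollary}
\begin{proof}
Eventually $\im(f_k)$ has the same infimum and supremum as $\im(f)$. Together with pointwise convergence, this gives $\im(f_k)\to\im(f)$. Hence $(f_k)$ is tame and has the same data as the constant sequence $f$, so Lemma~\ref{transfer} applies.
\end{proof}

\section{$\End(\N,<)$}

Here we prove Theorem~\ref{main:strict}. As in~\cite[Section~3]{BE}, the obstruction to maximality is an uncountable chain of ideals whose complements are subsemigroups. To keep the topologies Polish, we build the chain from summable ideals on $\N$, which are standard examples of Polishable ideals (see~\cite{Sol}).

For $f\in\End(\N,<)$ let $H_f=\N\setminus\im(f)$. For the pointwise topology, $f\mapsto H_f$ is a homeomorphism onto the family of coinfinite sets in $2^\N$. For $0<\alpha<1$ put
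\[\mu_\alpha(H)=\sum_{y\in H}(y+1)^{-\alpha},\qquad P_\alpha=\{f\in\End(\N,<):\mu_\alpha(H_f)<\infty\}.\]

\begin{lemma}\label{prime}
For $f,g\in\End(\N,<)$, we have $fg\in P_\alpha$ if and only if $f,g\in P_\alpha$.
\end{lemma}
\begin{proof}
The set $H_{fg}$ is the disjoint union of $H_g$ and $(H_f)g$. So we may assume that $g\in P_\alpha$. Then
\[0\leq(y)g-y=|H_g\cap[0,(y)g]|\leq\mu_\alpha(H_g)\,((y)g+1)^\alpha.\]
As $\alpha<1$, the ratio $((y)g+1)/(y+1)$ tends to $1$. Thus $\mu_\alpha((H_f)g)$ is finite exactly when $\mu_\alpha(H_f)$ is.
\end{proof}

\begin{lemma}\label{summable}
There is a Polish semigroup topology $\mathcal S_\alpha$ on $\End(\N,<)$ in which $P_\alpha$ is open.
\end{lemma}
\begin{proof}
Give $P_\alpha$ the metric $\mu_\alpha(H_f\triangle H_g)$. Every set of finite measure is coinfinite, so $P_\alpha$ is isometric to the closed set of $\{0,1\}$-valued elements of $\ell^1(\mu_\alpha)$, and is Polish. A sequence $(f_k)$ converges to $f$ in $P_\alpha$ if and only if it does so pointwise and
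\begin{equation}\label{tails}
\lim_{j\to\infty}\sup_k\mu_\alpha(H_{f_k}\setminus[0,j])=0.
\end{equation}
The sets $\{f:\mu_\alpha(H_f)\leq c\}$ are pointwise closed. So the complement of $P_\alpha$ is $G_\delta$, and hence Polish, in the pointwise topology. Let $\mathcal S_\alpha$ be the topology of the topological sum of these two Polish spaces.

Suppose that $f_k\to f$ and $g_k\to g$ in $\mathcal S_\alpha$. Then $f_kg_k\to fg$ pointwise. If $f$ or $g$ lies outside $P_\alpha$, then by Lemma~\ref{prime} so do $fg$ and eventually $f_kg_k$, and we are done. Otherwise we may assume that all $f_k,g_k$ lie in $P_\alpha$. For any $i$ and any $j\geq\max_k(i)g_k$ we have
\[\mu_\alpha(H_{f_kg_k}\setminus[0,j])\leq\mu_\alpha(H_{f_k}\setminus[0,i])+\mu_\alpha(H_{g_k}\setminus[0,i]).\]
Hence $(f_kg_k)$ satisfies~\eqref{tails}.
\end{proof}

\begin{theorem}\label{nomax}
If $\Tau$ is a Polish semigroup topology on $\End(\N,<)$, then so are the joins $\Tau\vee\mathcal S_\alpha$ for $0<\alpha<1$, and $2^{\aleph_0}$ of these are distinct.
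\end{theorem}
\begin{proof}
The join is the topology of the diagonal in the product of the topological semigroups given by $\Tau$ and $\mathcal S_\alpha$. The diagonal is a subsemigroup. It is closed because both topologies contain the pointwise topology (Proposition~\ref{known}). This proves the first assertion.

For the second, it suffices to show that a second-countable topology contains only countably many of the sets $P_\alpha$. Define $f_\alpha$ by
\[H_{f_\alpha}=\{\lceil(j\log^2j)^{1/\alpha}\rceil:j\geq2\}.\]
Then $f_\alpha\in P_\alpha$, and $f_\alpha\notin P_\beta$ for $\beta<\alpha$. Whenever $P_\alpha$ is open, choose a member $B_\alpha$ of a fixed countable base with $f_\alpha\in B_\alpha\subseteq P_\alpha$. For $\beta<\alpha$ we have $f_\alpha\in B_\alpha\setminus B_\beta$, so the chosen sets are distinct.
\end{proof}

\section{$\End^\infty(\N,\leq)$ and $\End^\infty(\Z,\leq)$}

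We now prove Theorem~\ref{main:ac}. By Corollary~\ref{sandwich}, the essential point is continuity at the identity. In place of inverse pairs of units we use pairs $\phi,\psi$ with $\phi\psi=1$. Applying the pigeonhole principle to an uncountable family is a familiar step in arguments for permutation groups, as in~\cite{DNT,RS}.

Every chain isomorphic to $\N$ is identified with $\N$ by the unique isomorphism. An unbounded order-preserving map between two such chains is then an element of $M_\N$. Products of chains are ordered lexicographically, first coordinates being compared first. If $\phi$ is an order-preserving injection between non-empty finite chains, or between copies of $\N$, then there is an order-preserving surjection $\psi$ with $\phi\psi=\id$.

\begin{lemma}\label{local}
Let $\Tau$ be a second-countable semigroup topology on $M_\N$, and let $I_0<I_1<\cdots$ be a partition of $\N$ into finite non-empty intervals. Suppose that $a_k\in M_\N$ satisfy $(I_n)a_k\subseteq I_n$ for all $n,k$, and that $a_k\to1$ pointwise. Then $a_k\to1$ in $\Tau$.
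\end{lemma}
\begin{proof}
Suppose not. After passing to a subsequence, there is a $\Tau$-neighbourhood $U$ of $1$ containing no $a_k$, and $a_k$ is the identity on $I_n$ whenever $n<k$.

Let $O_n$ be the finite set of order-preserving self-maps of $I_n$. For $c\in O_n$ define an order-preserving injection $\phi_c:I_n\to I_n\times I_n$ by $(x)\phi_c=((x)c,x)$. Choose an order-preserving $\psi_c:I_n\times I_n\to I_n$ with $\phi_c\psi_c=\id$, taking $\psi_{\id}$ to be the first projection. Then
\begin{equation}\label{mix}
\phi_c\psi_c=\id\qquad\text{and}\qquad\phi_c\psi_{\id}=c.
\end{equation}
Consider the pairs $(n,\sigma)$ with $n\in\N$ and $\sigma:\{0,1\}^n\to O_n$. Order them by $n$, and arbitrarily among the finitely many pairs with the same $n$. Let $K$ be the ordered sum, over these pairs, of copies $I_{n,\sigma}$ of $I_n$. Let $L$ be the corresponding sum of copies of $I_n\times I_n$. Both chains are isomorphic to $\N$.

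For $\alpha\in\{0,1\}^\N$, define $\Phi_\alpha:K\to L$ and $\Psi_\alpha:L\to K$ to act between the summands indexed by $(n,\sigma)$ as $\phi_c$ and $\psi_c$, where $c=(\alpha\res_n)\sigma$. These are elements of $M_\N$, and $\Phi_\alpha\Psi_\alpha=1$.

Fix a countable base of $\Tau$ and a decreasing neighbourhood base $(W_i)$ at $1$. Given $i$ and $\alpha$, there are basic open sets $B\ni\Phi_\alpha$ and $B'\ni\Psi_\alpha$ with $BB'\subseteq W_i$. Uncountably many $\alpha$ begin with the word $0^i1$, so two distinct such sequences $\alpha_i,\beta_i$ admit the same pair $(B,B')$. Therefore
\[e_i:=\Phi_{\alpha_i}\Psi_{\beta_i}\in W_i,\]
and $e_i\to1$ in $\Tau$. Let $k_i$ be the least $n$ with $\alpha_i\res_n\neq\beta_i\res_n$. Note that $k_i>i+1$.

Fix $n$. As $i$ ranges over the indices with $k_i\leq n$, the words $\alpha_i\res_n$ and $\beta_i\res_n$ are all distinct, because those with index $i$ begin with $0^i1$. So we may define $\sigma_n:\{0,1\}^n\to O_n$ to send $\alpha_i\res_n$ to $a_{k_i}\res_{I_n}$ whenever $k_i\leq n$, and all other words to $\id$.

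For every $i$, the map $e_i$ acts on $I_{n,\sigma_n}$ as $a_{k_i}$ acts on $I_n$. Indeed, if $k_i\leq n$, this is the second identity in~\eqref{mix}. If $k_i>n$, then $\alpha_i\res_n=\beta_i\res_n$, and both maps act as the identity.

Let $\phi:\N\to K$ map each $I_n$ isomorphically onto $I_{n,\sigma_n}$, and choose $\psi\in M_\N$ with $\phi\psi=1$. Then $a_{k_i}=\phi e_i\psi\to\phi\psi=1$ in $\Tau$. This contradicts the choice of $U$.
\end{proof}

\begin{proposition}\label{identity}
Let $\Tau$ be a second-countable semigroup topology on $M_X$. If $f_k\to1$ pointwise in $M_X$, then $f_k\to1$ in $\Tau$.
\end{proposition}
\begin{proof}
First let $X=\N$. For each $y\in\N$, all but finitely many $f_k$ fix $0,\ldots,y+1$, and the remaining $f_k$ are unbounded. Hence the sets $\{(y)f_k:k\in\N\}$ and $\{x:(x)f_k\leq y\text{ for some }k\}$ are finite. We can therefore choose recursively a partition of $\N$ into finite non-empty intervals $B_0<B_1<\cdots$ such that, with $B_{-1}=\varnothing$,
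\[(B_n)f_k\subseteq B_{n-1}\cup B_n\cup B_{n+1}\qquad\text{for all }n,k.\]
Let $\mathcal P$ be the partition with blocks $B_{2n}\cup B_{2n+1}$, and $\mathcal Q$ the one with blocks $B_{2n-1}\cup B_{2n}$. Let $(x)g_k$ be the point nearest to $(x)f_k$ in the $\mathcal P$-block of $x$. Then $g_k$ is order-preserving, $(x)g_k$ lies between $x$ and $(x)f_k$, and $(x)g_k$ and $(x)f_k$ lie in the same $\mathcal Q$-block.

The chain
\[L=\bigcup_{|i-j|\leq1}B_i\times B_j\subseteq\N\times\N\]
is isomorphic to $\N$. Define $\phi:\N\to L$ by $(x)\phi=(x,x)$, and let $\psi:L\to\N$ be the first projection. The preimages of $\mathcal P$ and $\mathcal Q$ under $\psi$ are partitions $\mathcal P'$ and $\mathcal Q'$ of $L$ into finite intervals. The partial self-maps
\[(x,x)\mapsto((x)g_k,x)\qquad\text{and}\qquad((x)g_k,x)\mapsto((x)f_k,x)\]
of $L$ are order-preserving. The first keeps each point in its $\mathcal P'$-block, and the second keeps each point in its $\mathcal Q'$-block. Extend them, block by block, to order-preserving maps $a_k$ and $b_k$ with the same properties, using the identity on any block in which no point is moved.

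A given block involves only finitely many $x$, and eventually $f_k$ and $g_k$ fix all of these. So $a_k,b_k\to1$ pointwise, and hence in $\Tau$ by Lemma~\ref{local}. It follows that $f_k=\phi a_kb_k\psi\to\phi\psi=1$ in $\Tau$.

Now let $X=\Z$. Eventually $f_k$ fixes $-1$ and $0$. Then $f_k=f_k^-f_k^+$, where $f_k^-\in M_\Z$ fixes all non-negative integers and $f_k^+\in M_\Z$ fixes all negative integers. The maps of each of these two kinds form a submonoid isomorphic to $M_\N$, by an isomorphism that preserves the pointwise topology. The first case, applied to the topologies induced by $\Tau$, gives $f_k^\pm\to1$, and so $f_k\to1$.
\end{proof}

\begin{theorem}\label{ac}
Let $S$ be a subsemigroup of $E_X$ containing $M_X$. Every second-countable semigroup topology on $S$ is contained in $\Tmax|_S$. Consequently $(S,\Tmax|_S)$ has automatic continuity.
\end{theorem}
\begin{proof}
Let $\Tau$ be such a topology, and let $f_k\to f$ in $\Tmax|_S$. Write $f_k=u_kfv_k$ as in Corollary~\ref{sandwich}. Proposition~\ref{identity} gives $u_k,v_k\to1$ in $\Tau$, so $f_k\to f$ in $\Tau$. Since $\Tmax$ is metrizable, $\Tau\subseteq\Tmax|_S$. For the last assertion, take $\Tau$ to be the preimage of the topology of the target under the given homomorphism.
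\end{proof}

Together with Proposition~\ref{known}, this yields the following.

\begin{corollary}\label{unique}
Every second-countable Hausdorff semigroup topology on $M_\N$ equals the pointwise topology.
\end{corollary}

\section{$\End(\N,\leq)$ and $\End(\Z,\leq)$}

This section contains the proofs of Theorems~\ref{main:count} and~\ref{main:class}. Let $\Tau$ be a second-countable $T_1$ semigroup topology on $E_X$. By Proposition~\ref{known} and Theorem~\ref{ac}, it lies between the pointwise topology and $\Tmax$. So $\Tau$-limits are pointwise limits, and $\Tau$ induces the pointwise topology on $M_X$. Lemma~\ref{transfer} therefore has the following consequence.

\begin{lemma}\label{converge}
If $(g_k)$ and $(h_k)$ satisfy the hypotheses of Lemma~\ref{transfer} and $(g_k)$ converges in $\Tau$, then so does $(h_k)$.
\end{lemma}

The \emph{type} of a tame sequence with data $(f,A,b^-,b^+)$ is the tuple $(\rho,a^-,a^+,b^-,b^+)$. Here $\rho$ is the order type of $\im(f)$, which is a positive integer or one of three infinite order types. The entries $a^-,a^+\in\N\cup\{\w\}$ count the points of $A$ below and above $\im(f)$. Write $t'\preceq t$ if, in each coordinate where the types $t'$ and $t$ differ, both entries are positive integers and that of $t'$ is smaller.

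\begin{theorem}\label{count}
The monoid $E_X$ has exactly $\aleph_0$ second-countable $T_1$ semigroup topologies, of which $\aleph_0$ are Polish. They contain no infinite strictly increasing sequence.
\end{theorem}
\begin{proof}
Let $C(\Tau)$ be the set of types of tame $\Tau$-convergent sequences. Suppose that $(g_k)$ has type $t$ and $(h_k)$ has type $t'\preceq t$. Then the hypotheses of Lemma~\ref{transfer} hold: define $\theta$ separately below, on and above $\im(f)$. By Lemma~\ref{converge}, $C(\Tau)$ is closed downwards, and every tame sequence with type in $C(\Tau)$ converges in $\Tau$.

A sequence converges to $f$ as soon as each of its subsequences has a further subsequence converging to $f$. Hence a sequence converges in $\Tau$ if and only if it converges pointwise and all its tame subsequences have types in $C(\Tau)$. By first countability, for any two topologies of the kind considered,
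\begin{equation}\label{order}
\Tau\subseteq\Tau'\iff C(\Tau')\subseteq C(\Tau).
\end{equation}

The poset of types is a finite union of subposets of copies of $\N^d$ with $d\leq5$. Dickson's lemma~\cite{Dickson} says that every subset of $\N^d$ has finitely many minimal elements. So every upward closed set of types is generated by a finite set. There are thus only countably many such sets, and every increasing sequence of them stabilizes. Apply this to the complements of the sets $C(\Tau)$ and use~\eqref{order}. The lower bound on the number of Polish topologies is in Proposition~\ref{known}.
\end{proof}

For the rest of the section $X=\N$ and $M=M_\N$. The \emph{rank} $\rk(g)$ is $|\im(g)|$ if this is finite, and $\infty$ otherwise. The \emph{triple} of a tame sequence $(g_k)$ with data $(f,A,0,b^+)$ is
\[(n,m,r)=\Big(|\im(f)|,\ |A|,\ \lim_k\rk(g_k)\Big).\]
Infinite sizes in the first two coordinates are written $\w$, and $r=\w$ means that the ranks are eventually finite and tend to infinity. The triple and the type determine each other, and every triple of Definition~\ref{admissible} occurs. Let $D(\Tau)$ be the set of triples corresponding to $C(\Tau)$.

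\begin{lemma}\label{necessary}
The set $D=D(\Tau)$ is admissible.
\end{lemma}
\begin{proof}
All limits in this proof are taken in $\Tau$ unless stated otherwise. We use two observations. First, if $g_{j,k}\to g_j$ for each $j$ and $g_j\to f$, then by first countability the \emph{diagonal} $g_{j,k(j)}$ converges to $f$ whenever $k(j)$ grows fast enough. Second, if $\im(f)$ is a finite initial segment of each of the sets $R_k\subseteq\N$, then there are maps with images $R_k$ that converge pointwise to $f$: follow $f$ on a long interval, and then run through the remaining points of $R_k$. Write $t_l$ for the map $x\mapsto\min(x,l)$.

Constant sequences give the trivial triples. Let $(n,m,r)\in D$ be proper. Take a tame sequence $g_k\to f$ with this triple, and put $R_k=\im(g_k)$ and $A=\lim R_k$. We may assume that $\im(f)$ is an initial segment of every $R_k$.

(D2). Let $l$ be the $s$-th point of $A$ if $s\leq m$, and let $l=\max A+1$ if $s=m+1$. Then $g_kt_l\to ft_l=f$, with triple $(n,s,s)$.

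(D1). It suffices to lower $n$, then $m$, and then $r$.

Suppose that $n\geq2$. By (D2) we have $(n,n+1,n+1)\in D$, so $(n-1,n,n)\in D$ by Lemma~\ref{converge}. Hence there are maps $f_j$ with image $\im(f)$ converging to a map of rank $n-1$. For each $j$, choose maps $g_{j,k}$ with images $R_k$ converging pointwise to $f_j$. These sequences have triple $(n,m,r)$, so they converge in $\Tau$. A diagonal has triple $(n-1,m,r)$.

Suppose that $n\leq m'<m$. Let $v_j$ fix all integers up to the $m'$-th point of $A$, and add $j$ to all larger integers. Then $g_kv_j\to fv_j=f$ for each $j$, and a diagonal has triple $(n,m',r)$.

Suppose that $m\leq r'<r\leq\w$. Then $(n,m,r')\in D$, by (D2) if $r'=m$ and by Lemma~\ref{converge} otherwise.

(D3). For large $k$, choose $h_k$ whose image consists of the first $\min(s,k)$ points of $R_k$, so that $h_k\to f$ pointwise. This sequence has triple $(n,m,s)$. Put $(x)u_k=\min\big(((x)h_k)g_k^{-1}\big)$ and $(x)u=\min\big(((x)f)f^{-1}\big)$. Then $u_k\to u$ pointwise and $\rk(u_k)=\rk(h_k)$. The values of $u_k$ outside $\im(u)$ tend to infinity, because $g_k\to f$ pointwise. So $(u_k)$ has triple $(n,n,s)\in D$, and $h_k=u_kg_k\to uf=f$.

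(D4). Since $\e\in D$, we have $t_l\to1$, and so $t_lg_k\to g_k$ as $l\to\infty$. The images of $t_lg_k$ are finite initial segments exhausting $R_k$. Hence a sufficiently fast diagonal has triple $(n,m,\w)$.

(D5). For each $j$, take a sequence with triple $(n,m_j,r_j)$ and limit $t_{n-1}$ whose images converge to $\{y\in\N:y<m_j\}$. A sufficiently fast diagonal has triple $(n,\sup m_j,\sup r_j)$.
\end{proof}

The neighbourhoods below bound the number of small values of a map. Neighbourhoods of this kind were used for $I_\N$ in~\cite{BEMP}.

\begin{definition}\label{TD}
Let $D$ be admissible, and let $U_j(f)$ be the set of $g\in E_\N$ that agree with $f$ on $[0,j]$. For $f\in M$ and $j\in\N$, put $V_j(f)=U_j(f)$ if $\e\in D$, and $V_j(f)=U_j(f)\cap M$ otherwise. For $f$ of finite rank $n$, and $j$ so large that $(j)f=\max\im(f)\leq j$, put
\[V_j(f)=\big\{g\in U_j(f):\big(n,\ |\im(g)\cap[0,j]|,\ \rk(g)\big)\in D\big\}.\]
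The topology generated by the sets $V_j(f)$ is denoted by $\Tau_D$.
\end{definition}

We always have $f\in V_j(f)$. The triple in the last formula is proper unless $g=f$.

\begin{lemma}\label{sufficient}
If $D$ is admissible, then $\Tau_D$ is a second-countable Hausdorff semigroup topology on $E_\N$ and $D(\Tau_D)=D$. The sets $V_j(f)$ form a neighbourhood base at $f$.
\end{lemma}
\begin{proof}
\emph{The base.} Let $g\in V_j(f)$. We claim that $V_i(g)\subseteq V_j(f)$ for all large $i$. This is clear if $f\in M$, so let $\rk(f)=n<\w$, $i\geq j$ and $h\in V_i(g)\setminus\{g\}$. If $g$ has finite rank, then $(\rk(g),|\im(h)\cap[0,i]|,\rk(h))$ is a proper triple in $D$. As $\rk(g)\geq n$, (D1) gives $h\in V_j(f)$. If $g\in M$, take $i$ with $(i)g>j$, so that $\im(h)\cap[0,j]=\im(g)\cap[0,j]$. Then $h\in V_j(f)$ is immediate if $h\in M$. Otherwise $\e\in D$, and we use (D4) and (D1).

Thus the countably many sets $V_j(f)$ form a base, and those with a fixed $f$ form a neighbourhood base at $f$. The topology contains the pointwise topology, so it is Hausdorff.

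\emph{Convergence.} We show that a tame sequence $(g_k)$ with data $(f,A,0,b^+)$ converges in $\Tau_D$ if and only if its triple $(n,m,r)$ lies in $D$. This is clear if $f\in M$. Otherwise, convergence means that for each large $j$ we eventually have
\[\big(n,\ |A\cap[0,j]|,\ \rk(g_k)\big)\in D.\]
If $(n,m,r)$ is trivial, this holds, and if $(n,m,r)\in D$ is proper, it follows from (D1). Conversely, it implies $(n,m,r)\in D$ by two applications of (D5), first along a subsequence of non-decreasing ranks and then in $j$.

\emph{Multiplication.} Let $g_k\to f$ and $h_k\to f'$ in $\Tau_D$. By passing to subsequences, it suffices to treat the case where $(g_k)$, $(h_k)$ and $(g_kh_k)$ are tame. Let their triples be $t=(n,m,r)$, $t'=(n',m',r')$ and $t''=(n'',m'',r'')$, and let their images converge to $A$, $A'$ and $A''$. We know that $t,t'\in D$, and must show that $t''\in D$. We have
\[n''\leq\min(n,n'),\qquad m''\leq m',\qquad r''\leq\min(r,r'),\]
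and $r''=\infty$ if and only if $r=r'=\infty$. There are four cases.

(i) $t$ is trivial and $n<\w$. Then eventually $g_k=f$ and $g_kh_k=ff'$.

(ii) $t'$ is trivial, $n'<\w$, and (i) fails. Then eventually $h_k=f'$. If $f\in M$, then eventually $g_kf'=ff'$. Otherwise $t$ is proper. In this case $r''=m''<\w$ and $A''\subseteq(A)f'\cup\{\max\im(f')\}$. So (D2) applies to $t$ with $s=\max(n+1,m'')$, and then (D1) gives $t''\in D$.

(iii) $n=n'=\w$. Then $t''$ equals $t$ or $t'$.

(iv) In the remaining case, at least one of $t,t'$ is proper, and each is proper or has first coordinate $\w$. If $t'$ is proper, put $p=t'$ and $q=t$. Otherwise put $p=t$ and $q=t'$; then $f'\in M$, which gives $A''\subseteq(A)f'$ and $m''\leq m$. In either case $p$ is proper and $t''\leq p$ coordinatewise. So (D1) gives $t''\in D$, unless the last coordinate of $p$ is $\infty$ and $r''\leq\w$.

In that event, the proper triple $(n'',m'',\infty)$ lies in $D$ by (D1), and the last coordinate of $q$ lies between $r''$ and $\w$. If $q=\e$, use (D4) and (D1). Otherwise $q$ is proper, so $(n'',n'',r'')\in D$ by (D1), and (D3) gives $t''\in D$.
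\end{proof}

Lemmas~\ref{necessary} and~\ref{sufficient}, together with~\eqref{order}, prove Theorem~\ref{main:class}(1).

\begin{theorem}\label{polish}
For admissible $D$, the topology $\Tau_D$ is Polish if and only if $D$ consists of all triples or satisfies {\rm(P1)} and {\rm(P2)}.
\end{theorem}
\begin{proof}
Suppose that $\Tau_D$ is Polish. To prove (P2), let $\e,(n,m,\w)\in D$, where we may assume that $n<\w$. Let $(g_k)$ be a tame sequence in $M$ with triple $(n,m,\infty)$ and pointwise limit $f$. Fix a large $j$. For large $k$, (D1) shows that the finite rank maps $x\mapsto(\min(x,l))g_k$ with $l\geq j$ lie in $V_j(f)$. They converge to $g_k$ since $\e\in D$. So eventually $g_k$ lies in the closure of $V_j(f)$. By regularity $g_k\to f$, and thus $(n,m,\infty)\in D$.

If (P1) fails, then (D2), (D1) and (D5) show that $D$ contains every triple with $n<\w$ and $r\leq\w$. The countable subspace $E_\N\setminus M$ then has no isolated points, so by the Baire category theorem it is not closed. Hence $\e\in D$, and by (P2) the set $D$ consists of all triples.

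Conversely, the set of all triples gives the pointwise topology, which is Polish. Assume (P1) and (P2), and let $n_0\in\N$ be a bound as in (P1). We show that $V_j(f)$ is closed for each $f$ and all large $j$. Let $(g_k)$ be a tame sequence in $V_j(f)$ converging to $g$, with triple $(n',m',r')\in D$. Then $g\in U_j(f)$.

Let $f\in M$. If $\e\in D$, then $g\in V_j(f)$. If $\e\notin D$, then $r'=\infty$, so $g\in M$ or $\rk(g)\leq n_0$. The latter is impossible once $f$ takes more than $n_0$ values on $[0,j]$.

Let $\rk(f)=n<\w$, and put $m=|\im(g)\cap[0,j]|$. If $g$ has finite rank, then either $g_k=g$ eventually, or $(n',m',r')$ is proper. In the second case (D2) gives $(n',n'+1,n'+1)\in D$, and (D1) gives $(n,m,n')\in D$. If $g\in M$, then eventually $\im(g_k)\cap[0,j]=\im(g)\cap[0,j]$, so $(n,m,r')\in D$ by (D5). Here either $r'=\infty$, or $r'=\w$ and $\e\in D$. By (P2) we get $(n,m,\infty)\in D$ in both cases. Thus $g\in V_j(f)$.

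So $\Tau_D$ is regular, Hausdorff and second-countable, and hence metrizable. The subspace $M$ carries the pointwise topology, which is Polish. The maps of any one finite rank form a countable discrete subspace, and the maps of finite rank greater than $n_0$ are isolated. Therefore $E_\N$ is a finite union of Polish subspaces. A subspace of a Polish space is Polish exactly when it is $G_\delta$~\cite[Theorem~3.11]{Kechris}. So $E_\N$ is a finite union of $G_\delta$ subsets of its completion, and is Polish.
\end{proof}

\section{Open questions}\label{sec:questions}

Before stating what remains open, we settle the other two questions of~\cite{BE}. Question~6.2 there asks whether the possible numbers of Polish semigroup topologies on a semigroup are just $0$, $1$, $\aleph_0$, $2^{\aleph_0}$ and $2^{2^{\aleph_0}}$. They are not.

\begin{proposition}
For each integer $n\geq2$, some monoid has exactly $n$ Polish semigroup topologies.
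\end{proposition}
\begin{proof}
Let $Y=\N\sqcup\{z_1,\ldots,z_{n-1}\}$, and let $M=M_\N$ act on $Y$ by fixing each $z_i$. Extend the multiplication of $M$ to $S=M\sqcup Y$ by
\[f\cdot y=y,\qquad y\cdot f=(y)f,\qquad y\cdot y'=z_1\qquad(f\in M,\ y,y'\in Y).\]
This is associative: the two actions of $M$ on $Y$ commute, and any product with at least two factors in $Y$ equals $z_1$.

Consider a Polish semigroup topology on $S$. With $0\in\N\subseteq Y$, the sets $M=\{s:s\cdot0=0\}$ and $Y=\{s:s\cdot0=z_1\}$ are closed, and hence clopen. By Corollary~\ref{unique}, $M$ carries the pointwise topology.

A non-isolated point $y\in Y$ is the limit of a strictly increasing sequence $(y_k)$ in $\N$. If $y\in\N$, multiply by the map that sends $y$ to $y+1$ and fixes everything else. This gives $y_k\to y+1$, a contradiction. So $y=z_i$ for some $i$. Multiplying by a map $f\in M$ with $(y_k)f=k$ for all $k$ shows that the sequence $0,1,2,\ldots$ converges to $z_i$. Thus either $Y$ is discrete, or exactly one $z_i$ is non-isolated and $\N\cup\{z_i\}$ is the one-point compactification of $\N$.

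Each of these $n$ possibilities gives a Polish semigroup topology. The only point to check is that $(y_k)f_k\to\infty$ whenever $y_k\to\infty$ and $f_k\to f$ in $M$, and this follows from monotonicity.
\end{proof}

The next example answers~\cite[Question~6.6]{BE}. The top $\mathcal J$-class of a monoid $S$ is the set $J=\{f\in S:1\in SfS\}$.

\begin{proposition}
There is a Polish monoid $S$ which has property $\mathbb{XX}$ with respect to some subset, but in which $J$ is not $G_\delta$. In particular, $S$ does not have property $\mathbb{XX}$ with respect to $J$.
\end{proposition}
\begin{proof}
Let $S$ consist of the self-maps of $\N\times\N$ that send each column $\{i\}\times\N$ into a column, with the pointwise topology. Call a map \emph{full} if every point of its codomain has infinitely many preimages. Let $A$ be the set of $a\in S$ such that the induced map on the set of columns is full, and so is each induced map from a column to a column. This is a dense $G_\delta$ set.

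Given $a\in A$ and $s\in S$, fullness provides an injective $\phi\in S$ with $\phi a=s$ that is injective on the set of columns, misses infinitely many columns, and misses infinitely many points of every column. We check that $x\mapsto\phi x$ is open on $A$. Let $x_0\in A$ and let $F\subseteq\N\times\N$ be finite. Take a finite set $F'$ containing $(F)\phi^{-1}$ and a point of each column that $\phi$ sends into a column meeting $F$. If $s'\in S$ agrees with $\phi x_0$ on $F'$, then $\phi^{-1}s'\cup x_0\res_F$ is a partial map respecting columns. By the choice of $\phi$, it extends to some $x\in A$, and $\phi x=s'$. So $S$ has property $\mathbb{XX}$ with respect to $A$.

For $\alpha\in\{0,1\}^\N$, let $(i,j)f_\alpha=(i,j)$ if $\alpha$ vanishes on $[i,i+j]$, and $(i,j)f_\alpha=(i,0)$ otherwise. If $\alpha$ is eventually zero, then $f_\alpha$ is the identity on almost all columns, so $f_\alpha\in J$. Otherwise every column has finite image under $f_\alpha$, and hence under each element of $Sf_\alpha S$, so $f_\alpha\notin J$. The map $\alpha\mapsto f_\alpha$ is continuous, and the set of eventually zero sequences is not $G_\delta$. Hence neither is $J$.
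\end{proof}

The proof of Theorem~\ref{count} describes each Polish semigroup topology on $\End(\Z,\leq)$ by finitely many minimal excluded types. We have not determined which finite sets occur.

\begin{question}
What are the analogues of conditions {\rm(D1)--(D5)}, {\rm(P1)} and {\rm(P2)} for $\End(\Z,\leq)$?
\end{question}

\begin{question}
For which countable linear orders $L$ does $\End(L,\leq)$ have a finest second-countable semigroup topology? Is this true of all countable ordinals?
\end{question}

\end{document}
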